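\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Grass}{\mathrm{Grass}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\TIL}{\mathscr{T}il}

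\title[Noncommutative desingularization: an elementary proof]
{Noncommutative desingularization of symmetric determinantal and pfaffian varieties: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, over any field, of the theorem of Weyman and Zhao on tilting bundles over the standard resolutions of symmetric determinantal and pfaffian varieties. All the cohomology vanishing comes from Koszul complexes and one count of torus weights. Good filtrations and the theorems of Kempf and Bott are not needed. One assertion of the original theorem, the Cohen-Macaulay property in the pfaffian case, is false. We disprove it and prove a sharp replacement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
For a normal affine variety $\Spec R$ over a field $k$, a \textit{non-commutative weak desingularization} is a module-finite $R$-algebra $\Lambda$ of finite global dimension whose generic fiber is a matrix algebra. If moreover $\Lambda$ is maximal Cohen-Macaulay (MCM) and is the endomorphism ring of a reflexive module, it is called a \textit{non-commutative crepant resolution} (cf.\ \cite{VdB}). The usual source of such algebras is a tilting bundle on a resolution of singularities $q:Z\to\Spec R$.

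Weyman and Zhao \cite{WZ} study the case when $Z$ is the total space of an equivariant vector bundle $p:Z\to G/P$ over a partial flag variety. Their introduction contains two theorems, whose numbering we keep. The first is a general recipe for generators and relations. Let $u:G/P\to Z$ denote the zero section.

\begin{thm}[\S~\ref{sec:quiver}]\label{thm:quiver}
Let $\Delta_1,\dots,\Delta_N$ be a full strongly exceptional collection of equivariant sheaves on $G/P$. Let $\nabla_1,\dots,\nabla_N$ be the dual collection, so that $R\Hom(\Delta_\alpha,\nabla_\beta)$ is $k$ for $\alpha=\beta$ and zero otherwise. Put $T=\oplus_\alpha\Delta_\alpha$ and assume that $p^*T$ is tilting. Set $\Lambda=\End_Z(p^*T)$ and $S_\beta=R\Hom_Z(p^*T,u_*\nabla_\beta)$. Then
\begin{enumerate}
\item the $S_\beta$ are equivariant simple $\Lambda$-modules;
\item bases of the spaces $\Ext^1_\Lambda(S_\alpha,S_\beta)^*$ lift to generators of $\Lambda$ over $k^N$;
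\item bases of the spaces $\Ext^2_Z(u_*\nabla_\alpha,u_*\nabla_\beta)^*$ lift to generators of the ideal of relations among these.
\end{enumerate}
\end{thm}

The second theorem is their main result, and it is our main concern. Let $E$ be a vector space of dimension $n$, fix $0<r<n$, and put $c=n-r$. The Grassmannian $\Grass$ of $c$-planes in $E$ carries the tautological sequence
$$0\to\cR\to E\otimes\sO\to\cQ\to0$$
and the ample line bundle $\cL=\wedge^r\cQ$. For $\mu\in\{0,\dots,r\}^c$ we set
$$\cT_\mu=\wedge^{\mu_1}\cQ^*\otimes\cdots\otimes\wedge^{\mu_c}\cQ^*,\qquad
\TIL_0=\bigoplus_{\mu_1\geq\cdots\geq\mu_c}\cT_\mu .$$
Up to a twist by $\cL^c$, this is the tilting bundle of Buchweitz, Leuschke, and Van den Bergh \cite{BLV3}; see Remark~\ref{rmk:convention} for the choice of twist.

Let $\eta$ be either $\Sym_2\cQ$ or $\wedge^2\cQ$, with $r$ even in the second case. We write $Z=\underline{\Spec}_{\Grass}(\Sym\eta)$, and call it $\cZ^s$ or $\cZ^a$ respectively. A point of $Z$ is a symmetric (respectively alternating) bilinear form $x$ on $E$ together with a $c$-plane $K\subseteq\ker x$. Forgetting $K$ gives a projective morphism $q$ onto the variety $\Spec R$ of such forms of rank at most $r$. Put
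$$M_\mu=H^0(Z,p^*\cT_\mu),\qquad M=H^0(Z,p^*\TIL_0),\qquad \Lambda=\End_Z(p^*\TIL_0).$$

\begin{thm}[Theorem~\ref{thm:tilt}, Propositions~\ref{prop:sym}, \ref{prop:envelope}, and \ref{prop:sharp}]\label{thm:main}
Let $k$ be any field.
\begin{enumerate}
\item The bundle $p^*\TIL_0$ is tilting on $Z$, and $D^b(Coh(Z))\cong D^b(mod\hbox{-}\Lambda)$.
\item If $Z=\cZ^s$, then $M$ and all its direct summands are MCM. If $Z=\cZ^a$, then $M_\mu$ is MCM if and only if some $\mu_i$ is $0$ or $r$.
\item The algebra $\Lambda$ has finite global dimension, and is a non-commutative weak desingularization of $\Spec R$.
\item The $R$-module $\Lambda$ is torsion free, and $\Lambda\to\End_R(M)$ is its embedding into its reflexive envelope. It is reflexive only when $Z=\cZ^s$ and $r=n-1$. In that case it is MCM, and is a non-commutative crepant resolution.
\end{enumerate}
\end{thm}

This differs from \cite[Theorem~2]{WZ} in one place. There $M$ is asserted to be MCM for $\cZ^a$ as well. That assertion fails for every $n$ and $r$ (Proposition~\ref{prop:skew}), and the smallest case can be checked by hand (Example~\ref{ex:three}). The second sentence of (2) replaces it.

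The proof in \cite{WZ} goes through the modular representation theory of $GL_n$. For (1) and (2), the relevant bundles are filtered by Schur functors of $\cQ$, which requires the characteristic free Littlewood-Richardson rule \cite{Bof88} and plethysm formulas \cite{Bof91}. One then applies \cite[Proposition~1.4]{BLV3}, which rests on Kempf's vanishing theorem. Generation also comes from \cite{BLV3}, where it uses the Cauchy filtration and an induction on partitions. Part (4) is deduced from a depth criterion and a determination of the supports of certain higher direct images, and non-vanishing of cohomology is obtained from Bott's theorem. Efimov \cite{Ef} treats the Grassmannian itself by another method, which uses the highest weight theory of Schur algebras. In characteristic zero, \v{S}penko and Van den Bergh \cite{SV1,SV2} construct different non-commutative resolutions of the same varieties and compare them with $Z$.

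Our proof never decomposes a representation. We resolve each bundle by a Koszul complex whose $d$-th term is polynomial of degree $d$ in $\cR$, and we keep track of nothing but this degree. A count of weights shows that such a term, twisted by $\cL^{-c}$, has no cohomology at all unless $d\geq\dim\Grass$. So it never has cohomology above degree $d$, and this gives all the vanishing we need. The tilting theorem of \cite{BLV3} is reproved along the way. For (4) we exhibit an element of the reflexive envelope which is not in $\Lambda$: the inverse of the determinant or pfaffian of the tautological form.

The ingredients have precedents. Weight estimates for local cohomology along strata go back to Kempf \cite{Ke} and Teleman \cite{Te}, and Cousin complexes are applied to Grassmannians in \cite{Ef}. Closest to our Lemma~\ref{lem:weights} is \cite[\S~3.2]{BRRS}, which builds on \cite{RV}. There, certain cohomology groups on projective spaces and flag varieties are shown, by the strong linkage principle, to be the determinant times a polynomial representation, and hence to vanish in small degree. Tensoring linear resolutions is a standard device in Castelnuovo-Mumford regularity; see \cite[\S~1.8]{La}, and \cite{Ch} for Grassmannians in characteristic zero. The complexes in Lemma~\ref{lem:linear} are those of Tate \cite{Ta} and Weyman \cite{W79}, and Lemma~\ref{lem:generate} is a local form of Kapranov's resolution of the diagonal \cite{Ka}. Theorem~\ref{thm:quiver} is reduced, by a change of grading, to a classical computation (cf.\ \cite{Bon}).

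\subsection*{Conventions}
The field $k$ is arbitrary. Symmetric and divided powers are written $\Sym_m$ and $D_m$, and $mod\hbox{-}\Lambda$ is the category of finitely generated right modules. Inside cohomology groups over $Z$ or its open subsets we omit $p^*$. As in \cite{WZ}, we take as known the classical fact that $R$ is a normal domain \cite{Ku,KL}; without it, our proofs apply verbatim to the normalization of $R$. Beyond this and textbook algebraic geometry, we use only the three general facts in \S~\ref{sec:general}.

\section{Preliminaries on non-commutative desingularizations}\label{sec:general}
In this section $q:Z\to\Spec R$ is a projective birational morphism from a smooth variety to a normal affine variety. A vector bundle $T$ on $Z$ is \textit{tilting} if $\Ext^i(T,T)=0$ for $i>0$, and every complex $C$ of quasi-coherent sheaves with $R\Hom(T,C)=0$ is exact.

\begin{theorem}[{\cite[Theorem~7.6]{HV}}]\label{thm:HV}
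If $T$ is tilting, then $\End_Z(T)$ has finite global dimension, and $R\Hom(T,-)$ is an equivalence $D^b(Coh(Z))\to D^b(mod\hbox{-}\End_Z(T))$.
\end{theorem}

The next two lemmas are standard.

\begin{lemma}\label{lem:mcm}
Let $\cF$ be a vector bundle on $Z$ without higher cohomology. Then $H^0(Z,\cF)$ is MCM if and only if $\cF^*\otimes\omega_Z$ has no higher cohomology.
\end{lemma}
\begin{proof}
Embed $\Spec R$ in an affine space $\Spec S$, with codimension $h$. Grothendieck duality for $Z\to\Spec S$ gives
$$\Ext_S^{h+i}(H^0(Z,\cF),S)\cong H^i(Z,\cF^*\otimes\omega_Z).$$
A finitely generated $S$-module with support $\Spec R$ is Cohen-Macaulay exactly when these Ext modules vanish for $i>0$.
\end{proof}

\begin{lemma}\label{lem:reflexive}
Let $U\subseteq\Spec R$ be an open set whose complement has codimension at least $2$, and let $N$ be a finitely generated $R$-module which is locally free on $U$. Then the map $N\to N^{**}$ is identified with the restriction $N\to H^0(U,N)$. It is bijective if $N$ is MCM.
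\end{lemma}
\begin{proof}
Sections of a reflexive sheaf on a normal variety extend uniquely across codimension $2$, so $N^{**}=H^0(U,N^{**})=H^0(U,N)$. If $N$ is MCM, its local cohomology along the complement of $U$ vanishes in degrees $0$ and $1$.
\end{proof}

\section{Vanishing and generation on Grassmannians}\label{sec:grass}

\subsection{A count of weights}
A finite dimensional rational representation $P$ of $GL_c$ is \textit{polynomial of degree $d$} if each of its weights has non-negative entries with sum $d$. We write $P(\cR)$ for the associated bundle, and say that it is polynomial of degree $d$ in $\cR$. Trivial bundles have degree $0$. Degrees add under tensor products, and are multiplied by $m$ under $\wedge^m$, $\Sym_m$, and $D_m$.

\begin{lemma}\label{lem:weights}
If $P$ is polynomial of degree $d$, then $H^i(\Grass,P(\cR)\otimes\cL^{-c})=0$ for $i>d$.
\end{lemma}
\begin{proof}
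The bundle in question is isomorphic to $\cF=P(\cR)\otimes(\det\cR)^{c}$. Fix a basis $e_1,\dots,e_n$ of $E$. The diagonal torus acts on $\cR\subset E\otimes\sO$, hence on $\cF$ and on its cohomology. If all the cohomology vanishes we are done, so let $(w_1,\dots,w_n)$ be a weight occurring in it. The scalar matrices act trivially on $\Grass$, and with weight $d+c^2$ on $\cF$. Therefore $\sum w_l=d+c^2$. We claim that
$$w_l\geq c\quad\text{for every }l.$$
This gives $d\geq nc-c^2=\dim\Grass$, and the lemma follows because cohomology vanishes above the dimension.

To prove the claim, put $e=e_l$ and let $E'$ be the span of the other basis vectors. We now take weights for the subgroup $\mathbb G_m$ acting with weight $1$ on $e$ and trivially on $E'$. Let $Y=\{K\subseteq E'\}\subset\Grass$. In view of the equivariant exact sequence
$$H^i_Y(\Grass,\cF)\to H^i(\Grass,\cF)\to H^i(\Grass\setminus Y,\cF),$$
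it is enough to show that the two outer terms have weights $\geq c$.

\textit{The open part.} The map $K\mapsto K\cap E'$ makes $\Grass\setminus Y$ a vector bundle over the Grassmannian of $(c-1)$-planes in $E'$. Over a small affine open subset $\Spec A$ of the base, choose a basis $v_1,\dots,v_{n-1}$ of $E'\otimes A$ whose first $c-1$ members span the tautological subbundle. The preimage of $\Spec A$ is $\Spec A[x_c,\dots,x_{n-1}]$, and on it $\cR$ has the frame
$$v_1,\ \dots,\ v_{c-1},\ e+\textstyle\sum_{j\geq c}x_jv_j .$$
Here $A$ and the $v_j$ have weight $0$, while the $x_j$ and the last frame vector have weight $1$. So $\det\cR$ has a frame of weight $1$, and a weight basis of $P$ gives a frame of $P(\cR)$ with weights $\geq0$. Hence all sections of $\cF$ on this chart have weights $\geq c$. The \v{C}ech complex of such charts gives the same bound for $H^i(\Grass\setminus Y,\cF)$.

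\textit{The closed part.} Projection along $e$ makes the open set $\{e\notin K\}$ a vector bundle over $Y$, with $Y$ as its zero section. Let $\Spec A\subseteq Y$ be an open subset on which the tautological subbundle has a frame $v_1,\dots,v_c$. Its preimage is $\Spec A[y_1,\dots,y_c]$, and on it $\cR$ has the frame
$$v_1+y_1e,\ \dots,\ v_c+y_ce .$$
The $y_j$ have weight $-1$. This frame has weight $0$, and so does the induced frame of $\cF$. The local cohomology of $\cF$ along $Y$ on this chart is therefore concentrated in degree $c$, where it is a sum of copies of
$$(y_1\cdots y_c)^{-1}A[y_1^{-1},\dots,y_c^{-1}].$$
All weights here are $\geq c$. By excision, $H^i_Y(\Grass,\cF)$ is the $(i-c)$-th cohomology of the \v{C}ech complex formed by these modules, so it satisfies the same bound.
\end{proof}

\subsection{Linear resolutions}
\begin{definition}
A vector bundle $\cF$ on $\Grass$ is \textit{linear} if it has a finite resolution
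$$\cdots\to P_2(\cR)\to P_1(\cR)\to P_0(\cR)\to\cF\to0$$
with $P_d$ polynomial of degree $d$. The differentials may be any $\sO$-linear maps.
\end{definition}

Taking direct sums and tensor products of resolutions, we see that direct sums and tensor products of linear bundles are linear.

\begin{prop}\label{prop:linear}
If $\cF$ is linear, then $H^i(\Grass,\cF\otimes\cL^{-c})=0$ for $i>0$.
\end{prop}
\begin{proof}
This group is filtered by subquotients of the groups $H^{i+d}(\Grass,P_d(\cR)\otimes\cL^{-c})$, and these vanish by Lemma~\ref{lem:weights}.
\end{proof}

\begin{lemma}\label{lem:linear}
The bundles $\Sym_m(\Sym_2\cQ)$, $\Sym_m(\wedge^2\cQ)$, and $\wedge^m\cQ$ are linear for all $m\geq0$.
\end{lemma}
\begin{proof}
Let $C_2\to C_1\to C_0$ be a complex of vector bundles whose homology sheaves $H_0$ and $H_1$ are locally free, and with $H_2=0$. Form the algebra
$$\cK=D(C_2)\otimes\wedge(C_1)\otimes\Sym(C_0),$$
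placing $D_iC_2\otimes\wedge^jC_1\otimes\Sym_lC_0$ in homological degree $2i+j$. Extend the differential $\partial$ to a derivation of $\cK$, with $\partial y^{(i+1)}=\partial y\cdot y^{(i)}$ on divided powers. Then $\cK$ is the direct sum of the bounded subcomplexes $\cK^m$ on which $i+j+l=m$.

Multiplication of cycles gives a map
$$\wedge(H_1)\otimes\Sym(H_0)\to H_\bullet(\cK),$$
and we check locally that it is an isomorphism. Locally, $C_\bullet$ is the direct sum of its homology and of complexes $\sO\xrightarrow{1}\sO$, and $\cK$ is the corresponding tensor product. A summand $\sO\xrightarrow{1}\sO$ contributes either $\wedge(\xi)\otimes\sO[x]$ with $\partial(\xi x^i)=x^{i+1}$, or $D(y)\otimes\wedge(\xi)$ with $\partial y^{(i+1)}=\xi y^{(i)}$. In both cases $\partial$ pairs off all the basis elements except $1$. So these factors are homotopy equivalent to $\sO$, as required.

Apply this first to the complexes
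$$\wedge^2\cR\to\cR\otimes E\to\Sym_2E\otimes\sO,\qquad
D_2\cR\to\cR\otimes E\to\wedge^2E\otimes\sO .$$
In each, the second map is multiplication, and the first is the inclusion of the kernel of the multiplication on $\cR\otimes\cR$. A local splitting $E\otimes\sO\cong\cR\oplus\cQ$ shows that $H_2=H_1=0$, and that $H_0$ is $\Sym_2\cQ$ or $\wedge^2\cQ$ respectively. Thus $\cK^m$ resolves $\Sym_mH_0$. As $C_i$ is polynomial of degree $i$ in $\cR$, the $d$-th term of $\cK^m$ is polynomial of degree $d$.

Next apply it to $\cR\to E\otimes\sO\to0$, where $H_1=\cQ$ and $H_0=0$. After a shift by $m$, the complex $\cK^m$ is a resolution of $\wedge^m\cQ$ with $d$-th term $D_d\cR\otimes\wedge^{m-d}E$.
\end{proof}

\subsection{Generation}
\begin{lemma}\label{lem:generate}
If $C$ is a complex of quasi-coherent sheaves on $\Grass$ with $R\Hom(\TIL_0,C)=0$, then $C$ is exact.
\end{lemma}
\begin{proof}
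Let $V\subset\Grass$ be an affine open set on which $\cR$, and hence $\cL$, is trivial. Write $\pi_1,\pi_2$ for the projections from $V\times\Grass$. The composition $\pi_1^*\cR\to E\otimes\sO\to\pi_2^*\cQ$ is a section $s$ of $\pi_2^*\cQ^{\oplus c}$. Its zero scheme is the graph $\Gamma$ of the inclusion of $V$, which has codimension $rc$. So the Koszul complex $(\wedge^\bullet(\pi_2^*\cQ^{\oplus c}),\,s\wedge-)$ resolves $\pi_2^*\cL^c|_\Gamma\cong\sO_\Gamma$. Its terms are direct sums of bundles $\pi_2^*\cT_\mu^*$, and
$$R\Gamma(V\times\Grass,\pi_2^*(\cT_\mu^*\otimes C))=\sO(V)\otimes_kR\Hom(\cT_\mu,C)=0 .$$
Hence $R\Gamma(V,C)=R\Gamma(V\times\Grass,\sO_\Gamma\otimes^L\pi_2^*C)=0$. This says that $C$ is exact on $V$, and such sets $V$ cover $\Grass$.
\end{proof}

\section{Symmetric determinantal and pfaffian varieties}\label{sec:det}
In this section and the next, the notation is that of Theorem~\ref{thm:main}.

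\subsection{The tilting bundle}\label{subsec:tilt}
Let $U\subset\Spec R$ be the open set of forms of rank exactly $r$. Over $U$ the map $q$ is an isomorphism, with inverse $x\mapsto(x,\ker x)$, so we regard $U$ as an open subset of $Z$ too. Over a form $x\notin U$, the fiber of $q$ is the Grassmannian of $c$-planes in $\ker x$, which has positive dimension. Since $\dim(Z\setminus U)<\dim Z=\dim R$, the complement of $U$ in $\Spec R$ has codimension at least $2$.

We will use two properties of $\cT_\mu$. It is a subbundle of a trivial bundle, because $\cQ^*$ is. Also, since $\wedge^j\cQ^*\cong\wedge^{r-j}\cQ\otimes\cL^{-1}$, we have
\begin{equation}\label{eq:twist}
\cT_\mu\cong\cT_{\bar\mu}^*\otimes\cL^{-c},\qquad\text{where }\bar\mu_i=r-\mu_i .
\end{equation}

\begin{prop}\label{prop:vanish}
Let $\cW$ be any tensor product of exterior powers of $\cQ$. Then for all $i>0$ and all $\mu$,
$$H^i(Z,\cW\otimes\cL^{-c})=0\qquad\text{and}\qquad H^i(Z,\cW\otimes\cT_\mu)=0 .$$
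\end{prop}
\begin{proof}
The first group is $\bigoplus_mH^i(\Grass,\cW\otimes\Sym_m\eta\otimes\cL^{-c})$. The bundles $\cW\otimes\Sym_m\eta$ are linear by Lemma~\ref{lem:linear}, so Proposition~\ref{prop:linear} applies. By \eqref{eq:twist}, the second group is a special case of the first.
\end{proof}

\begin{theorem}\label{thm:tilt}
The bundle $p^*\TIL_0$ is tilting, and $D^b(Coh(Z))\cong D^b(mod\hbox{-}\Lambda)$. The algebra $\Lambda$ has finite global dimension, and is a non-commutative weak desingularization of $\Spec R$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:vanish} with $\cW=\cT_\nu^*$ gives $\Ext^i_Z(p^*\cT_\nu,p^*\cT_\mu)=0$ for $i>0$. If $R\Hom(p^*\TIL_0,C)=0$, then $p_*C$ is exact by adjunction and Lemma~\ref{lem:generate}. As $p$ is affine, $C$ is exact. Now apply Theorem~\ref{thm:HV}. The algebra $\Lambda$ is finite over $R$ because $q$ is proper, and is generically a matrix algebra because $q$ is birational.
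\end{proof}

\subsection{The Cohen-Macaulay property}
We have $\omega_Z\cong p^*(\omega_{\Grass}\otimes\det\eta)$, where $\omega_{\Grass}\cong\cL^{-n}$, $\det\Sym_2\cQ\cong\cL^{r+1}$, and $\det\wedge^2\cQ\cong\cL^{r-1}$. Hence
$$\omega_{\cZ^s}\cong p^*\cL^{1-c},\qquad\omega_{\cZ^a}\cong p^*\cL^{-1-c}.$$
By Proposition~\ref{prop:vanish}, the criterion of Lemma~\ref{lem:mcm} applies to each $M_\mu$ and to $\Lambda$.

\begin{prop}\label{prop:sym}
For $Z=\cZ^s$, the module $M$ and its direct summands are MCM. If moreover $r=n-1$, then $\Lambda$ is MCM.
\end{prop}
\begin{proof}
For $M$, take $\cW=\cT_\mu^*\otimes\cL$ in the first vanishing of Proposition~\ref{prop:vanish}. Direct summands of MCM modules are MCM. If $c=1$, then $\omega_Z$ is trivial. Since $\TIL_0^*\otimes\TIL_0$ is self-dual, the criterion for $\Lambda$ is then the Ext vanishing of Theorem~\ref{thm:tilt}.
\end{proof}

\begin{prop}\label{prop:skew}
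For $Z=\cZ^a$, the module $M_\mu$ is MCM if some $\mu_i$ equals $r$. The module $M$ is not MCM.
\end{prop}
\begin{proof}
If some $\mu_i=r$, then $\cT_\mu^*\otimes\cL^{-1}$ is a tensor product of exterior powers of $\cQ$, and we take it as $\cW$ in Proposition~\ref{prop:vanish}.

Suppose that $M$ is MCM. Then $H^i(Z,\cT_\mu^*\otimes\cL^{-1-c})$ vanishes for all $\mu$ and all $i>0$, and so does its direct summand $H^i(\Grass,\cT_\mu^*\otimes\cL^{-1-c})$. The latter group also vanishes for $i=0$, because $\cT_\mu^*\otimes\cL^{-1-c}\cong\cT_{\bar\mu}\otimes\cL^{-1}$ embeds in a sum of copies of $\cL^{-1}$. Thus $R\Hom_{\Grass}(\TIL_0,\cL^{-1-c})=0$, which contradicts Lemma~\ref{lem:generate}.
\end{proof}

The contrary claim in \cite[Proposition~4.10]{WZ} comes from applying the vanishing theorem of \cite{BLV3} to the twist $\cL^{-1-c}$, which lies one step outside its range.

\section{Reflexive envelopes}\label{sec:envelope}

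\subsection{The envelope of $\Lambda$}
\begin{lemma}\label{lem:extend}
Restriction is an isomorphism $M_\mu\to H^0(U,\cT_\mu)$. In particular, $M$ is reflexive.
\end{lemma}
\begin{proof}
Restriction is injective since $Z$ is integral. View $p^*\cT_\mu$ as a subbundle of a trivial bundle, so that a section over $U$ is a tuple of regular functions on $U$. By normality these extend to $\Spec R$, hence to $Z$. The extended tuple lies in the subbundle, because it does so on the dense open set $U$. Reflexivity follows from Lemma~\ref{lem:reflexive}.
\end{proof}

\begin{prop}\label{prop:envelope}
\begin{enumerate}
\item The $R$-module $\Lambda$ is torsion free, and the natural map $\Lambda\to\End_R(M)$ is its embedding into $\Lambda^{**}$.
\item If $Z=\cZ^s$ and $r=n-1$, then $\Lambda$ is a non-commutative crepant resolution. In all other cases $\Lambda$ is not reflexive.
\end{enumerate}
\end{prop}
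\begin{proof}
(1) The module $\Lambda$ consists of the sections of a vector bundle on the integral scheme $Z$, so it is torsion free. By Lemma~\ref{lem:reflexive}, $\Lambda^{**}$ is the endomorphism ring of $p^*\TIL_0|_U$. Every such endomorphism acts on $H^0(U,\TIL_0)=M$, and every endomorphism of $M$ restricts to one of $p^*\TIL_0|_U$. These operations are inverse to each other and compatible with the maps from $\Lambda$. Hence $\Lambda^{**}=\End_R(M)$.

(2) If $Z=\cZ^s$ and $c=1$, then $\Lambda$ is MCM by Proposition~\ref{prop:sym}. So $\Lambda=\Lambda^{**}=\End_R(M)$ with $M$ reflexive, and the global dimension is finite by Theorem~\ref{thm:tilt}.

Put $\epsilon=2$ for $\cZ^s$ and $\epsilon=1$ for $\cZ^a$. The remaining cases are those with $c\geq\epsilon$. In these cases $\sO$ and $\cL^{-\epsilon}$ are both summands of $\TIL_0$, so $H^0(Z,\cL^\epsilon)$ is a summand of $\Lambda$. Let $\delta\in H^0(Z,\cL^{-\epsilon})$ be the determinant (respectively the pfaffian) of the tautological form on $p^*\cQ$. It is invertible on $U$ and vanishes on the zero section of $Z$. So $\delta^{-1}\in H^0(U,\cL^\epsilon)$ does not extend to $Z$, and $H^0(Z,\cL^\epsilon)$ is not reflexive by Lemma~\ref{lem:reflexive}.
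\end{proof}

\subsection{Cohen-Macaulay summands in the pfaffian case}
It remains only to prove the corrected half of Theorem~\ref{thm:main}(2).

\begin{prop}\label{prop:sharp}
For $Z=\cZ^a$, the module $M_\mu$ is MCM if and only if some $\mu_i$ is $0$ or $r$.
\end{prop}
\begin{proof}
The pfaffian trivializes $p^*\cL$ on $U$. By Lemma~\ref{lem:extend}, replacing an entry $0$ of $\mu$ by $r$ therefore does not change $M_\mu$, and sufficiency follows from Proposition~\ref{prop:skew}. For $r=2$ the only remaining sequence is $(1,\dots,1)$. Since $M$ is not MCM, neither is $M_{(1,\dots,1)}$.

For general $r$, write $E=E_0\oplus E_1$ with $\dim E_0=r-2$. Let $X^\circ\subseteq\Spec R$ be the principal open set of forms which are non-degenerate on $E_0$. For such a form, $E_0^\perp$ is the graph of a linear map $E_1\to E_0$. The form is equivalent to the data of this map, a non-degenerate form on $E_0$, and a form of rank at most $2$ on $E_1\cong E_0^\perp$. Thus $X^\circ\cong B\times\Spec R'$, where $B$ is a smooth affine variety and primes refer to the rank $2$ case on $E_1$, which has the same value of $c$.

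On $U\cap X^\circ=B\times U'$, the bundle $\cQ=E/\ker x$ is isomorphic to $(E_0\otimes\sO)\oplus\cQ'$. If $0<\mu_i<r$ for all $i$, each $\wedge^{\mu_i}\cQ^*$ has $\cQ'^*$ as a summand there. By Lemma~\ref{lem:extend}, the localization of $M_\mu$ to $X^\circ$ has the summand $\sO(B)\otimes_kM'_{(1,\dots,1)}$, which is not MCM.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{example}\label{ex:three}
Take $Z=\cZ^a$ with $n=3$ and $r=2$, so that $R=k[x_{12},x_{13},x_{23}]$. On $U$, the line bundle $\cR$ is spanned by $(x_{23},-x_{13},x_{12})$. So $M_{(1)}=H^0(U,\cQ^*)$ is the kernel of the map $R^3\to R$ with these entries. This is the second syzygy of the residue field at the origin. It has depth $2$ there, while $\dim R=3$.
\end{example}

\begin{remark}\label{rmk:convention}
In \cite{WZ}, the bundle $\TIL_0$ is written sometimes with $\cQ^*$ and sometimes with $\cQ$. By \eqref{eq:twist} the two versions differ by a line bundle, so only the statements about $M$ depend on the choice. The choice $\cQ^*$ is the intended one (see \cite[Example~6.4]{WZ}). The other choice does not repair the pfaffian case: with it, $M$ has the non-reflexive summand $H^0(Z,\cL^\epsilon)$ whenever $c\geq\epsilon$. In characteristic zero, Kapranov's bundle $\TIL_K$ has the same indecomposable summands as $\TIL_0$, so the statements about $M$ and $\Lambda$ hold for it as well.
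\end{remark}

\begin{remark}
The argument also covers the (normal) variety of $m\times n$ matrices of rank at most $r$, for $m\geq n$. Here $\eta=\cQ^{\oplus m}$, and $\Sym_j\eta$ is linear by the proof of Lemma~\ref{lem:linear} applied to $0\to\cR^{\oplus m}\to E^{\oplus m}\otimes\sO$. Since $\omega_Z\cong p^*\cL^{m-n}$, Proposition~\ref{prop:vanish} shows that $M$ and $\Lambda$ are MCM. The proofs of Theorem~\ref{thm:tilt} and Proposition~\ref{prop:envelope}(1) are unchanged. This recovers the non-commutative crepant resolution of \cite{BLV2} and \cite[Theorem~4.2]{WZ}.
\end{remark}

\section{Quiver with relations}\label{sec:quiver}
We return to the notation of Theorem~\ref{thm:quiver}. Write $Z=\underline{\Spec}_{G/P}(\Sym\eta)$, and order the collection so that $\Hom(\Delta_\alpha,\Delta_\beta)=0$ for $\alpha<\beta$.

\begin{proof}[Proof of Theorem~\ref{thm:quiver}]
We have
$$\Lambda=\bigoplus_{m,\alpha,\beta}\Hom_{G/P}(\Delta_\alpha,\Delta_\beta\otimes\Sym_m\eta).$$
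Give the summand indexed by $(m,\alpha,\beta)$ the degree $Nm+\alpha-\beta$. This is a $G$-stable non-negative grading of the algebra $\Lambda$, and $\Lambda_0=\oplus_\alpha ke_\alpha$, where $e_\alpha$ is the identity of $\Delta_\alpha$.

By adjunction, $S_\beta=R\Hom_{G/P}(T,\nabla_\beta)$. This is one-dimensional, and $e_\beta$ acts on it as the identity. The summands with $m>0$ act by zero, since they vanish on the zero section. So do those with $\alpha\neq\beta$, since only one idempotent acts non-trivially. Hence $\oplus_\beta S_\beta=\Lambda/\Lambda_{>0}=\Lambda_0$, which proves (1).

Choose a graded $\Lambda_0$-bimodule complement $V$ to $\Lambda_{>0}^2$ in $\Lambda_{>0}$. Let $F$ be the tensor algebra of $V$ over $\Lambda_0$, that is, the path algebra whose arrows are a basis of $V$, and let $J=F_{>0}$. By induction on the degree, $F\to\Lambda$ is surjective. Its kernel $I$ lies in $J^2$. Again by induction on the degree, $I$ is generated by homogeneous lifts of a homogeneous basis of $W=I/(JI+IJ)$.

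Since $J/JI=V\otimes_{\Lambda_0}\Lambda$, we have an exact sequence of right $\Lambda$-modules
$$0\to I/JI\to V\otimes_{\Lambda_0}\Lambda\to\Lambda\to\Lambda_0\to0 .$$
The two middle terms are projective. The maps into them become zero under $\Hom_\Lambda(-,S_\beta)$, because $I\subseteq J^2$ and $V\subseteq\Lambda_{>0}$. Multiplying the sequence by $e_\alpha$ on the left, we obtain
$$\Ext^1_\Lambda(S_\alpha,S_\beta)=(e_\alpha Ve_\beta)^*,\qquad
\Ext^2_\Lambda(S_\alpha,S_\beta)=(e_\alpha We_\beta)^* .$$
By Theorem~\ref{thm:HV}, $\Ext^i_\Lambda(S_\alpha,S_\beta)=\Ext^i_Z(u_*\nabla_\alpha,u_*\nabla_\beta)$, and this space is finite dimensional because $G/P$ is proper. Dualizing gives (2) and (3).
\end{proof}

\begin{remark}
In the variant \cite[Theorem~7.8]{WZ}, the collection need not be strong. One uses instead the indecomposable summands $\Phi_\alpha$ of a tilting bundle $T$, and objects $\Sigma_\beta$ dual to them in the same sense as above. Then $\End(T)=k^N\oplus\rad\End(T)$. Grade $\Lambda$ by $m$ alone, replace $\Lambda_0$ by $k^N$, replace $\Lambda_{>0}$ by the sum of $\rad\End(T)$ and the summands with $m>0$, and let $J$ be the arrow ideal. As the radical is nilpotent, $F\to\Lambda$ is still surjective, and the computation of the simple modules and of the Ext groups is unchanged. The lifts of a basis of $W$ now generate $I$ modulo every power of $J$. So in this variant we obtain (3) in the $J$-adic sense, which is the usual one when the arrows of degree zero may form oriented cycles.
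\end{remark}

\end{document}
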